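\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Radiative lifetime of rubidium molecules in the lowest triplet state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spontaneous emission to the singlet state limits the time for which an isolated alkali dimer can be kept in its lowest triplet state. The published lifetime for rubidium is about 20 minutes and is attributed to the interatomic spin-orbit interaction. We show that the intra-atomic spin-orbit interaction, acting together with electron exchange, causes a much faster decay. Its transition dipole moment is asymptotically equal to the singlet-triplet splitting times a constant of the free atom. We derive this constant and the first correction in the inverse internuclear distance. Without adjustable parameters we obtain a lifetime of 16 seconds for the lowest triplet level of Rb$_2$, with an estimated uncertainty of a factor of two. We also identify a rotationally excited level that is protected against this decay and should live for years.
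\end{abstract}

\maketitle

Ultracold molecules in a single quantum state are a starting point for controlled chemistry and for the study of many-body systems \cite{Carr09}. Rubidium dimers can be prepared in the lowest rovibrational level of the triplet potential $a^3\Sigma_u^+$ \cite{Lang08}. Such molecules react when they meet \cite{Tomza13}, but an optical lattice keeps them apart. They have been stored in this way for more than 2 s, a time set by scattering of the lattice light \cite{Deiss15}.

The loss that remains without collisions and trapping light is spontaneous emission to the singlet state $X^1\Sigma_g^+$. The only calculation of this rate known to us is that of Verhaar and Kokkelmans \cite{VK}, who found a lifetime of about 20 min from the spin-orbit coupling of each valence electron to the field of the other ion. For a light molecule such as HeH$^+$, the analogous lifetime has been obtained from a numerical sum over excited states \cite{Loreau10}. Numerical transition moments and spin-orbit couplings also exist for Rb$_2$ \cite{Allouche12,Pazyuk15}, but we know of no such evaluation based on them.

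In this paper we derive the $a$--$X$ transition moment analytically for any homonuclear alkali dimer, Eqs.~(\ref{main}) and (\ref{kappa}), and find that triplet Rb$_2$ decays nearly two orders of magnitude faster than predicted. We use the surface-integral method for the exchange energy \cite{Herring64,Smirnov65} and two ideas from solid-state physics. One is that a spin rotation during tunneling produces an antisymmetric exchange interaction proportional to the ordinary one, an effect found for donors by Kavokin \cite{Kavokin01} and treated with surface integrals by Gor'kov and Krotkov \cite{Gorkov03}. The other is that two spins joined by a bond along $\hat n$ can carry an electric dipole proportional to $\hat n\times(\vec s_1\times\vec s_2)$ \cite{KNB}. Atomic units are used, with $\alpha$ the fine-structure constant.

There are two reasons to reconsider Ref.~\cite{VK}. First, the rate there comes from $g$ states admixed into the $u$ state, whereas the spin-orbit interaction conserves inversion symmetry. Indeed, the spatial factor of $\vec s_1-\vec s_2$ is proportional to $-\vec R\times(\vec p_1+\vec p_2)$ when electron 1 is on ion A and electron 2 on ion B, and has the opposite sign when they are interchanged. The two terms have equal signs in Eq.~(7) of that work. With the sign restored, only $u$ states are admixed. Second, the admixed probability is multiplied by the atomic $5p$ decay rate. That rate belongs to a photon of 12\,700 cm$^{-1}$, while the molecule has less than 3800 cm$^{-1}$ available. What is needed is the golden rule with the $a$--$X$ transition moment $d$ and the actual photon frequency. The interatomic coupling contributes to $d$ only at the level $\alpha^2\langle r^2\rangle/R^2\sim10^{-5}$, with $R$ the internuclear distance.

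A much larger moment originates inside the ionic cores. Let $H_0$ be the spin-free Hamiltonian of two valence electrons and two ions, each ion having the potential $-1/r$ outside its core. We treat to first order the interaction
\begin{equation}
V^{so}=\sum_{i=1,2}\ \sum_{C=A,B}\xi(r_{iC})\,\vec l_{iC}\cdot\vec s_i ,
\end{equation}
where $\xi$ is confined to the cores. The $z$ axis points along $\hat n$, from A to B. The unperturbed states are $\psi_+|S\rangle$ and $\psi_-|T_{\vec e}\rangle$, with $|S\rangle$ the spin singlet and $|T_{\vec e}\rangle=\vec e\cdot(\vec s_1-\vec s_2)|S\rangle$. The real spatial functions $\psi_\pm$ have energies $E_\pm=\bar E\mp\Delta/2$, so that $\Delta(R)$ is the singlet-triplet splitting.

The $0_u^-$ component ($\vec e\parallel\hat n$) has no electric dipole (E1) transition to $X\,0_g^+$, and the $1_u$ component has a perpendicular one. Up to a phase, the dipole matrix element is therefore
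\begin{equation}
\langle X|\vec D|a,\vec e\,\rangle=d(R)\,\hat n\times\vec e .
\label{sym}
\end{equation}
Take $\vec e=\hat y$ and define $x=x_1+x_2$, $h_{iC}=\xi(r_{iC})\,l_{iC,y}$ and $h=\frac12\sum_C(h_{1C}-h_{2C})$. Then
\begin{equation}
i\,d=\langle\psi_+|\,x\frac{1}{E_--H_0}h+h\frac{1}{E_+-H_0}x\,|\psi_-\rangle .
\label{pert}
\end{equation}
Only $\Pi$ states occur as intermediate states. Since $\vec l$ annihilates an $s$ orbital, and the atoms distort each other only at order $R^{-3}$, we have $h\psi_\pm=O(R^{-3})$. Interchanging $E_+$ and $E_-$ thus changes $d$ by only $O(\Delta R^{-3})$. After this interchange, Eq.~(\ref{pert}) is the derivative of $\langle\psi_+|h|\psi_-\rangle$ with respect to a static field $\E$ along $x$. From now on $H_0$ includes the term $\E x$, to first order.

We introduce the function $\Phi=(\psi_++\psi_-)/\sqrt2$, which has electron 1 on A and electron 2 on B, and its exchanged partner $\tilde\Phi=(\psi_+-\psi_-)/\sqrt2$. The $h_{iC}$ are imaginary and Hermitian, so their matrix elements between real functions are antisymmetric. Together with exchange symmetry this gives $\langle\psi_+|h|\psi_-\rangle=\langle\tilde\Phi|h_{1A}+h_{1B}|\Phi\rangle$. The two terms are equal by reflection in the plane halfway between the nuclei. Hence
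\begin{equation}
i\,d=2\,\frac{\partial m}{\partial\E},\qquad m=\langle\tilde\Phi|h_{1A}|\Phi\rangle .
\label{dm}
\end{equation}

Consider first a single atom, with ground-state energy $\epsilon=-1/2\nu^2$ and reduced radial function $u(r)$. Let $G=(H_p-\epsilon)^{-1}$, with $H_p$ the spin-free radial $p$-wave Hamiltonian. To first order in the field and in $\xi$, the orbital is multiplied by
\begin{equation}
1-\frac{f}{u}\,\hat r\cdot\vec\E-i\,\frac{g}{u}\,(\hat r\times\vec\E)\cdot\vec s ,
\label{atom}
\end{equation}
where $f=Gru$ and $g=G\xi Gru$. At large $r$ the equation for $f$ gives $f/u\simeq\nu r^2/2$. Outside the core $u=\mathcal N\,W_{\nu,1/2}(2r/\nu)$, with $W$ a Whittaker function. There $g$ obeys the homogeneous $p$-wave equation, so it is proportional to $w=W_{\nu,3/2}(2r/\nu)$. The asymptotic series of $W$ gives
\begin{equation}
g/u=\kappa\,[\,1+\nu/r+O(r^{-2})\,],
\label{tail}
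\end{equation}
which defines the atomic constant $\kappa$. An electron that tunnels out of a polarized atom thus has its spin rotated by $\kappa\,\hat r\times\vec\E$, an angle that no longer changes with distance.

To carry this over to the molecule, let $\Phi_1\equiv-i\theta\Phi$ be the solution, orthogonal to $\psi_\pm$, of
\begin{equation}
(H_0-\bar E)\Phi_1=-h_{1A}\Phi+m\tilde\Phi .
\end{equation}
We also have $(H_0-\bar E)\Phi=-\frac12\Delta\tilde\Phi$, and the same equation with $\Phi$ and $\tilde\Phi$ interchanged. We apply Green's theorem in the half space $z_1<z_2$ to the pairs $(\tilde\Phi,\Phi)$ and $(\tilde\Phi,\Phi_1)$. Dropping terms of exponentially small relative size, we obtain
\begin{align}
\Delta&=\int j\,dS,\qquad j=\Phi\,\partial_n\tilde\Phi-\tilde\Phi\,\partial_n\Phi ,\label{flux}\\
m&=\frac i2\int\big(\theta j-\Phi\tilde\Phi\,\partial_n\theta\big)\,dS ,\label{surf}
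\end{align}
where the integrals run over $z_1=z_2$ and $\partial_n$ is the outward derivative. Equation (\ref{flux}) is the known exchange formula \cite{Herring64}, which gives $\Delta\propto R^{7\nu/2-1}e^{-2R/\nu}$ \cite{Smirnov65}. Equation (\ref{surf}) omits the part of $m$ with $z_2<z_1$, where both electrons are near A. There $\Phi\tilde\Phi\sim R^{2\nu-2}e^{-2R/\nu}$, and the field derivative adds at most a factor $R$. Regions with both electrons near one ion therefore contribute $O(R^{-3\nu/2})$ to $d/\Delta$. This is negligible here, because $\nu>3/2$ for all alkali atoms. The ratio $d/\Delta$ is thus an average over the exchange flux $j$, whose magnitude drops out.

We now measure $\vec r_1$ from A and $\vec r_2$ from B, and denote their transverse parts by $\vec\rho_i$. The flux is concentrated at $\rho_i\sim R^{1/2}$, where $r_1+r_2\simeq R$ and
\begin{equation}
\Phi\propto\frac{u(r_1)u(r_2)}{r_1r_2}\,\chi\,e^{-\nu\E(x_1r_1+x_2r_2)/2}.
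\label{Phi}
\end{equation}
The correlation factor obeys $(\partial_{r_1}+\partial_{r_2})\ln\chi=-\nu V$, with $V=R^{-1}+r_{12}^{-1}-(R-r_1)^{-1}-(R-r_2)^{-1}$, and equals 1 when either electron is inside its own atom \cite{Herring64,Smirnov65}. Integration up to the surface yields
\begin{equation}
\chi^2=\left[\frac{R^2\rho_{12}}{r_>^2\,r_<}\,e^{-2r_</R}\right]^\nu ,
\end{equation}
where $r_<$ and $r_>$ are the smaller and larger of $r_1,r_2$. With $\sigma^2=\nu r_1r_2/R$, the leading flux $j\propto\Phi\tilde\Phi$ is proportional to
\begin{equation}
(r_1r_2)^{2\nu-2}\chi^2\exp\Big[-\frac{\rho_1^2+\rho_2^2}{2\sigma^2}-\frac{\nu\E R}{2}\,x\Big].
\end{equation}
This distribution factorizes in $\vec\rho_1\pm\vec\rho_2$. At a fixed position along the axis it has the moments
\begin{equation}
\overline{x_i}=-\tfrac12\nu^2\E r_1r_2,\qquad\overline{\rho_1^2}=(2+\tfrac12\nu)\,\sigma^2 .
\label{moments}
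\end{equation}
The transverse integral is proportional to $\sigma^{4+\nu}$. It leaves, on each half of the axis, the weight
\begin{equation}
p(q)=q^{3\nu/2}(2-q)^{\nu/2}e^{-\nu q},\qquad q=2r_</R .
\end{equation}

Next we determine $\theta$. Outside core A, the functions $\Phi_1$ and $\Phi$ satisfy the same Schr\"odinger equation up to exponentially small terms, so that
\begin{equation}
\tfrac12\nabla^2\theta+\nabla\ln\Phi\cdot\nabla\theta=0 .
\label{transport}
\end{equation}
The second term dominates at large $R$. By Eq.~(\ref{Phi}), its characteristics conserve $b=r_2-r_1$ and
\begin{equation}
k_i=x_i/r_i-\tfrac12\nu^2\E r_i .
\end{equation}
We follow a characteristic from the surface back to atom A, which it reaches at the angle $k_1$ to the axis. There we match to Eq.~(\ref{atom}) with the local field $\vec\E+\vec\E'$. If $b<0$, electron 2 is by then back in atom B, and $\vec\E'$ is negligible. If $b>0$, electron 2 is at a distance $R-b=2r_1$ from A, with transverse coordinate $b(k_2+\frac12\nu^2\E b)$. Together with ion B it produces the slowly varying field
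\begin{equation}
\E'_z=\frac1{4r_1^2}-\frac1{R^2},\qquad\E'_x=\frac{b\,(k_2+\frac12\nu^2\E b)}{8r_1^3}.
\end{equation}
The solution on the surface is then
\begin{equation}
\frac\theta\kappa=\Big(1+\frac\nu{r_1}-\frac{\rho_1^2}{2r_1^2}\Big)\E+\E'_x-k_1\E'_z .
\label{theta}
\end{equation}
Its first part is the free-atom solution, which already accounts for the Laplacian in Eq.~(\ref{transport}).

The largest effect omitted from Eq.~(\ref{theta}) is the bending of the characteristics by $\nabla\ln\chi$. This gradient is of order $R^{-1/2}$ over a length $R^{1/2}$. It shifts $\rho_1$ by $O(1)$ and changes the average of $\theta/\kappa\E$ by $O(R^{-3/2})$. The corrections to $j$, of relative order $R^{-1/2}$, enter at the same order, because the leading term of $\theta$ is constant. The gradient of $\vec\E'$ across the atom, the Laplacian of the $\E'$ terms, and the term with $\partial_n\theta$ in Eq.~(\ref{surf}) contribute $O(R^{-2})$.

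Equation (\ref{moments}) gives $\overline{k_i}=-\frac12\nu^2\E R$. The parenthesis in Eq.~(\ref{theta}) averages to $1+\nu/R-\nu^2r_2/4r_1R$. For $b>0$ the other two terms average to $\nu^2\E b/4r_1R$. The singularities at small $r_1$ cancel in the sum:
\begin{equation}
\frac{\overline\theta}{\kappa\E}=1+\frac\nu R-\frac{\nu^2}{4R}\min\Big(1,\frac{r_2}{r_1}\Big).
\end{equation}
The mean of the last factor over the two halves of the axis is $1/(2-q)$. Equations (\ref{dm}), (\ref{flux}) and (\ref{surf}) now give our central result,
\begin{align}
d(R)&=\kappa\,\Delta(R)\Big[1+\frac{c}{R}+O(R^{-3/2})\Big],\label{main}\\
c&=\nu-\frac{\nu^2}{4}\,\frac{\int_0^1p(q)(2-q)^{-1}dq}{\int_0^1p(q)\,dq}.\nonumber
\end{align}
For rubidium $\nu=1.8048$, the ratio of integrals is 0.79, and $c=1.16$.

The constant $\kappa$ follows from atomic spectroscopy. Let $\mathcal S$ and $\mathcal C$ be the energy-normalized $p$-wave Coulomb functions, with Wronskian $2/\pi$. We use three results of quantum-defect theory \cite{Seaton83}:
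\begin{gather}
y=\mathcal S\cos\pi\mu+\mathcal C\sin\pi\mu ,\nonumber\\
\hat w\equiv\mathcal S\cos\pi\nu-\mathcal C\sin\pi\nu=\frac{\pm\sqrt\nu\;w}{\sqrt{(\nu+1)!\,(\nu-2)!}},\\
\mathcal N^{-2}=\nu^2\,\nu!\,(\nu-1)!\,(1+\mu_s') .\nonumber
\end{gather}
Here $y$ is the regular solution for quantum defect $\mu$, $\mu_s'$ is the derivative of the $s$-wave defect with respect to $\nu$, and factorials stand for gamma functions. The Green function is $-\pi y\hat w/\sin\pi(\nu+\mu)$, with $y$ taken at the smaller radius. Its derivative with respect to $\mu$ is $\pi^2|\hat w\rangle\langle\hat w|/\sin^2\pi(\nu+\mu)$. On the other hand, the Green functions for $p_{1/2}$ and $p_{3/2}$ differ by $\frac32G\xi G$. Outside the range of $\xi$ we therefore have $G\xi G=K|w\rangle\langle w|$, with
\begin{equation}
K=\frac{2\pi^2\nu\,\delta\mu}{3\,(\nu+1)!\,(\nu-2)!\,\sin^2\pi(\nu+\mu_p)} .
\end{equation}
The difference $\delta\mu=\mu_{1/2}-\mu_{3/2}$ and the weighted mean $\mu_p$ are taken at the energy $\epsilon$.

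It follows that $\kappa=K\langle w|r|u\rangle/\mathcal N$. The same radial integral occurs in $P\equiv\langle u|rG\xi Gr|u\rangle=K\langle w|r|u\rangle^2$. This quantity is fixed by the reduced dipole matrix elements $D_{nj}$ and frequencies $\omega_{nj}$ of the principal series:
\begin{equation}
P=\sum_n\Big(\frac{D_{n,1/2}^2}{\omega_{n,1/2}}-\frac{D_{n,3/2}^2}{2\,\omega_{n,3/2}}\Big).
\end{equation}
Eliminating the integral, we find
\begin{equation}
\kappa^2=\frac{2\pi^2}{3}\,\frac{\nu^3(\nu-1)}{\nu+1}\,\frac{(1+\mu_s')\,\delta\mu\,P}{\sin^2\pi(\nu+\mu_p)} .
\label{kappa}
\end{equation}
The data in Ref.~\cite{Leonard15}, in particular $D_{5,1/2}=4.234$ and the $5p$ line-strength ratio 1.99221, give $P=6.99-0.29-0.09=6.61$. The three terms belong to $n=5$, $n=6$ and $n=7$--12. Table~\ref{tab} gives $\delta\mu=0.01125$, $\mu_p=2.761$ and $\mu_s'=-0.080$. The result is $\kappa=0.89$.

\begin{table}
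\caption{Quantum defects of Rb \cite{Levels}. The last column is the value at the $5s$ energy of the quadratic in energy through the other three.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $n=\infty$ & $n=6$ & $n=5$ & at $\epsilon$\\ \hline
$s_{1/2}$ & 3.13118 & 3.15506 & 3.19524 & 3.19524\\
$p_{1/2}$ & 2.65488 & 2.68332 & 2.72012 & 2.76809\\
$p_{3/2}$ & 2.64167 & 2.67036 & 2.70718 & 2.75684
\end{tabular}
\end{ruledtabular}
\end{table}

This value can be checked without any line strengths. In a pure Coulomb field $\mathcal Nw=\nu(u'-u/r+u)/(\nu-1)$ and $\langle r\rangle=3\nu^2/2$, so that $\mathcal N\langle w|r|u\rangle=\frac32\nu(\nu+1)$. With $\mu_s'=0$ this gives
\begin{equation}
\kappa\approx\frac{\pi^2\nu^4(\nu-1)\,\delta\mu}{\sin^2\pi(\nu+\mu_p)}=0.99 ,
\end{equation}
close to the value above. At $R=11.3$, where the emission turns out to be centered, Eqs.~(\ref{main}) and (\ref{kappa}) predict $d/\Delta=0.98$.

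Because Eq.~(\ref{main}) is an expansion for large $R$, we compare it with a model that needs no expansion of the exchange flux. Let the electrons move along the axis in an arbitrary symmetric potential $U(z_1,z_2)$, and transversely in a harmonic potential with the $5s$--$5p$ frequency $\omega_0=0.0580$. Then $\Phi$ is a function $F(z_1,z_2)$ times two transverse Gaussians $\varphi$. We represent the core by the contact interaction
\begin{equation}
\langle\psi|h_{1A}|\psi'\rangle=-i\Lambda\,(\partial_z\psi\,\partial_x\psi'-\partial_x\psi\,\partial_z\psi')_A .
\end{equation}
Its strength is chosen to give the $p$ level of an isotropic oscillator the $5p$ spin-orbit constant, $\zeta=2\Lambda\omega_0(\omega_0/\pi)^{3/2}=7.22\times10^{-4}$. The field displaces the Gaussians by $-\E/\omega_0^2$, so that $\varphi\,\partial_x\varphi=-\E/\pi$ on the axis. Green's theorem in the region $z_1<z_A$ gives
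\begin{equation}
\int dz_2\,(F\partial_{z_1}\tilde F-\tilde F\partial_{z_1}F)_{z_1=z_A}=\eta\,\Delta ,
\end{equation}
where $\eta$ is the integral of $F^2-\tilde F^2$ over that region. For an electron distributed about its own nucleus, $\eta\approx\frac12$. Thus $m=i\Lambda\E\eta\Delta/\pi$, and Eq.~(\ref{dm}) yields
\begin{equation}
d/\Delta=\sqrt\pi\,\eta\,\zeta\,\omega_0^{-5/2}\approx0.79 .
\label{model}
\end{equation}
This model uses neither Coulomb tails nor quantum defects. It reproduces the proportionality to $\Delta$, the sign, and the magnitude to 20\%.

We turn to the decay rate of a triplet level with vibrational function $\phi$ and energy $E$. Let $H_X$ and $H_a$ be the vibrational Hamiltonians. By closure \cite{Tellinghuisen84}, the sum of $\omega^3|\langle v|d|\phi\rangle|^2$ over the singlet levels $v$ is $\langle\phi|d\,(E-H_X)^3d|\phi\rangle$, since levels above $E$ have negligible overlap. We write $E-H_X=\Delta+(E-H_a)$ and commute the last operator through to $\phi$, which it annihilates. The commutators give a relative correction $-5\Delta'^2/M\Delta^3\approx-0.4\%$, with $M$ the reduced mass, which we drop. By Eq.~(\ref{sym}) the angular factor is the $1_u$ weight $\langle\Omega^2\rangle$. The local and total decay rates are therefore
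\begin{align}
\Gamma(R)&=\tfrac43\alpha^3\langle\Omega^2\rangle\,\kappa^2\Big(1+\frac cR\Big)^2\Delta(R)^5,\label{rate}\\
\Gamma&=\int_0^\infty\phi(R)^2\,\Gamma(R)\,dR .
\end{align}
For rotational quantum number $N=0$, as in Ref.~\cite{VK}, we have $\langle\Omega^2\rangle=\frac23$ in any spin state. We neglect the admixture of $N=2$ by the spin-spin interaction.

The spectroscopic potentials of Ref.~\cite{Strauss10} have $\Delta=1.12\times10^3$ cm$^{-1}$ and $\beta\equiv-\Delta'/\Delta=1.12$ \AA$^{-1}$ at the triplet minimum, $R_e=6.09$ \AA. Hence $d\approx5\times10^{-3}$, several hundred times the interatomic contribution. The triplet well of $^{87}$Rb$_2$ has a depth $D_e=241.5$ cm$^{-1}$ and a lowest vibrational spacing of 393 GHz \cite{Strauss10}. The corresponding Morse potential has range parameter $a_M=0.70$ \AA$^{-1}$ and $\lambda=4D_e/\omega_e=71.6$. Taking $\Delta$ to be exponential across its ground state, and setting $t=5\beta/a_M=8.0$, we obtain
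\begin{equation}
\frac{\langle\Delta^5\rangle}{\Delta(R_e)^5}=\frac{(\lambda-2+t)!}{(\lambda-2)!\;\lambda^t}=1.31 .
\end{equation}
The integrand is centered at $R=11.3$, and $\langle\Delta^5\rangle=4.5\times10^{-12}$. The decay rate and lifetime of the lowest triplet level are then
\begin{equation}
\Gamma=0.062\ \mathrm{s}^{-1},\qquad\tau=16\ \mathrm{s}.
\label{result}
\end{equation}

The main uncertainty lies in using Eq.~(\ref{main}) at $R=11.3$. The $1/R$ term is 10\%, and the interchange of denominators in Eq.~(\ref{pert}) involves $\Delta/\omega_0\approx10\%$. One higher-order effect with a large coefficient is the screening of the field by the other atom. With the atomic polarizability $\alpha_d=319$ it gives a factor of about $(1+\alpha_d/R^3)^{-1}=0.82$, similar to the difference from Eq.~(\ref{model}). We therefore assign 30\% to $d$, which corresponds to $\tau$ between about 10 and 35 s. This range is an estimate, not a rigorous bound, and we have not compared $d$ with the numerical data of Refs.~\cite{Allouche12,Pazyuk15}. A lifetime of 20 min would require $d/\Delta=0.11$.

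Equation (\ref{rate}) also shows how to avoid the decay. The level with $N=1$ and $J=0$, where $\vec J=\vec N+\vec S$, has $\vec e=\hat n$ and $\langle\Omega^2\rangle=0$. Such E1-forbidden $J=0$ levels are known in other molecules \cite{Walter22}. In Rb$_2$ the strong hyperfine interaction would normally mix different $J$. However, odd $N$ allows total nuclear spin $I=0$, for which the term $\vec S\cdot\vec I$ vanishes. Two magnetic decay channels remain, and neither depends on $\kappa$.

The first is magnetic quadrupole emission \cite{Mizushima64}. A photon with wave vector $\vec k$, $k=\alpha\omega$, couples to the moment $\vec{\mathfrak m}=-\alpha\sum_i\vec s_i\,e^{-i\vec k\cdot\vec r_i}$, with positions now measured from the molecular center. The rate per solid angle is $k^3|\mathfrak m_\perp|^2/2\pi$. For electrons centered on their ions, the singlet-triplet element lies along $\hat n$ and has magnitude $\frac12\alpha R\,|\vec k\cdot\hat n|$. The angular integral is $8\pi/15$, so that
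\begin{equation}
\Gamma_{M2}=\tfrac1{15}\alpha^7\langle R^2\Delta^5\rangle=1.8\times10^{-9}\ \mathrm{s}^{-1}.
\end{equation}

The second is magnetic dipole emission induced by $\frac12a_{hf}(\vec s_A-\vec s_B)\cdot(\vec i_A-\vec i_B)$, which mixes triplet character into the final state. A channel of this kind was estimated in Ref.~\cite{VK}. The transition moment is $(\alpha a_{hf}/2\omega)\,\hat n\times(\vec i_A-\vec i_B)$, up to a phase. For $I=0$ the squared vector product averages to $\frac83i(i+1)$. With $i=\frac32$ and $a_{hf}=3.42$ GHz for $^{87}$Rb,
\begin{equation}
\Gamma_{M1}=\tfrac89\,i(i+1)\,\alpha^5a_{hf}^2\langle\Delta\rangle=3.9\times10^{-9}\ \mathrm{s}^{-1}.
\end{equation}

Together these channels give a lifetime of about six years. A residual E1 decay arises from admixture of the $I=2$, $J=2$ levels, which are more than 4 GHz away. They are coupled by the second-order hyperfine interaction, of order $a_{hf}^2/\Delta=0.4$ MHz, and by the nuclear quadrupole interaction. If the latter does not exceed its singlet-state size of about 1 MHz \cite{Aldegunde09}, the added rate is below $10^{-8}$ s$^{-1}$. A magnetic field admixes the $J=1$ level, about 0.9 GHz away \cite{Strauss10}, and adds a similar rate at 0.1 G. In weaker fields and without external radiation, we thus expect a lifetime of a few years.

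In conclusion, the radiative decay of triplet alkali dimers through the core spin-orbit interaction is governed by one atomic constant and by the fifth power of the singlet-triplet splitting. The lowest triplet level of Rb$_2$ lives for about 16 s instead of 20 min. It emits near 8 $\mu$m and, by Eq.~(\ref{sym}), leaves a singlet molecule with one unit of rotation. The predicted rate is roughly a tenth of the slowest loss seen in Ref.~\cite{Deiss15}, comparable to the scatter of those data. A more precise measurement, extrapolated to zero photon scattering, should reveal it. Experiments that need much longer times could use the level $N=1$, $J=I=0$.

\begin{thebibliography}{99}
\bibitem{Carr09} L. D. Carr, D. DeMille, R. V. Krems, and J. Ye, New J. Phys. \textbf{11}, 055049 (2009).
\bibitem{Lang08} F. Lang, K. Winkler, C. Strauss, R. Grimm, and J. Hecker Denschlag, Phys. Rev. Lett. \textbf{101}, 133005 (2008).
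\bibitem{Tomza13} M. Tomza, K. W. Madison, R. Moszynski, and R. V. Krems, Phys. Rev. A \textbf{88}, 050701 (2013).
\bibitem{Deiss15} M. Dei\ss, B. Drews, J. Hecker Denschlag, N. Bouloufa-Maafa, R. Vexiau, and O. Dulieu, arXiv:1501.03793 (2015).
\bibitem{VK} B. J. Verhaar and S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{95}, 042706 (2017). Our discussion and the equation number refer to arXiv:1412.5799.
\bibitem{Loreau10} J. Loreau, J. Li\'evin, and N. Vaeck, arXiv:1006.0592 (2010).
\bibitem{Allouche12} A.-R. Allouche and M. Aubert-Fr\'econ, J. Chem. Phys. \textbf{136}, 114302 (2012).
\bibitem{Pazyuk15} E. A. Pazyuk, E. Revina, and A. V. Stolyarov, Chem. Phys. \textbf{462}, 51 (2015).
\bibitem{Herring64} L. P. Gor'kov and L. P. Pitaevskii, Sov. Phys. Dokl. \textbf{8}, 788 (1964); C. Herring and M. Flicker, Phys. Rev. \textbf{134}, A362 (1964).
\bibitem{Smirnov65} B. M. Smirnov and M. I. Chibisov, Sov. Phys. JETP \textbf{21}, 624 (1965).
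\bibitem{Kavokin01} K. V. Kavokin, Phys. Rev. B \textbf{64}, 075305 (2001).
\bibitem{Gorkov03} L. P. Gor'kov and P. L. Krotkov, Phys. Rev. B \textbf{67}, 033203 (2003).
\bibitem{KNB} H. Katsura, N. Nagaosa, and A. V. Balatsky, Phys. Rev. Lett. \textbf{95}, 057205 (2005).
\bibitem{Seaton83} M. J. Seaton, Rep. Prog. Phys. \textbf{46}, 167 (1983).
\bibitem{Leonard15} R. H. Leonard, A. J. Fallon, C. A. Sackett, and M. S. Safronova, Phys. Rev. A \textbf{92}, 052501 (2015). We use the values in arXiv:1507.07898.
\bibitem{Levels} Energies from the NIST Atomic Spectra Database; series limits from W. Li, I. Mourachko, M. W. Noel, and T. F. Gallagher, Phys. Rev. A \textbf{67}, 052502 (2003).
\bibitem{Tellinghuisen84} J. Tellinghuisen, Chem. Phys. Lett. \textbf{105}, 241 (1984).
\bibitem{Strauss10} C. Strauss, T. Takekoshi, F. Lang, K. Winkler, R. Grimm, J. Hecker Denschlag, and E. Tiemann, Phys. Rev. A \textbf{82}, 052514 (2010).
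\bibitem{Walter22} N. Walter \textit{et al.}, arXiv:2112.09498 (2021).
\bibitem{Mizushima64} M. Mizushima, Phys. Rev. \textbf{134}, A883 (1964).
\bibitem{Aldegunde09} J. Aldegunde and J. M. Hutson, Phys. Rev. A \textbf{79}, 013401 (2009).
\end{thebibliography}

\end{document}
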